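# A covering lemma for inner models with the same cardinals

Claude

*Autonomous unpublished manuscript*

## §1 Introduction

Let $W$ be an inner model of ZFC. Call $W$ *cardinal correct from* $\mu$ if every cardinal of $W$ that is at least $\mu$ is a cardinal of $V$. Call a set $A$ of ordinals *$\lambda$-sparse over* $W$ if $A\cap y$ is finite whenever $y\in W$ and $|y|\le\lambda$. The main result is a dichotomy.

**Theorem 1.1.** *Suppose either that Martin's Maximum (MM) holds and $\mu=\omega_2$, or that $\mu$ is supercompact. Let $W$ be cardinal correct from $\mu$. Then exactly one of the following holds.*

- **(a)** *Every set of fewer than $\mu$ ordinals is contained in a member of $W$ of size less than $\mu$.*
- **(b)** *For every infinite cardinal $\lambda$, some set of $\lambda$ ordinals is $\lambda$-sparse over $W$.*

The model $W$ need not have fine structure, and it need not be correct about stationary sets. The first step of the proof shows that one way for covering to fail is impossible in both cases.

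**Theorem 1.2.** *Under the same hypotheses, no regular cardinal of $W$ that is at least $\mu$ has cofinality less than $\mu$ in $V$.*

**Corollary 1.3.** *Suppose that $W\subseteq V$ are models of MM with the same cardinals. The following are equivalent.*

1. *$W$ contains every $\omega_1$-sequence of ordinals.*
2. *$W$ contains every $\omega$-sequence of ordinals.*
3. *For some $\lambda$, every countable set of ordinals is contained in a member of $W$ of size $\lambda$.*
4. *For some infinite $\lambda$, every set of $\lambda$ ordinals has an infinite subset in $W$.*

*They all hold if $V$ is a set-generic extension of $W$, or if $W$ has the $\lambda$-approximation property for some $\lambda$.*

The background is the gap between covering and weak covering. Jensen showed that $L$ covers $V$ unless $0^\#$ exists. Beyond a measurable cardinal, Prikry forcing rules out such a theorem. What survives is that the core model computes successors of singular cardinals correctly. Mitchell, Schimmerling and Steel [MSS] proved this below a Woodin cardinal, and their auxiliary hypotheses were removed in [MS] and [JS].

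Prikry forcing preserves all cardinals, so in ZFC no amount of correctness about cardinals implies covering. It is natural to ask whether this changes under strong compactness principles, where the core model of [MSS] is not available.

For HOD, the dichotomy theorems of Woodin [W] and Goldberg [G] give a positive answer above large cardinals. They use the fact that HOD can see which of its sets are stationary. For arbitrary inner models, Caicedo and Veličković [CV] proved that $\mathcal P(\omega_1)\subseteq W$ whenever $W$ and $V$ both satisfy BPFA and have the same $\omega_2$. They conjectured that two models $W\subseteq V$ of a strong forcing axiom with the same cardinals have the same $\omega_1$-sequences of ordinals. We consider the conjecture for MM.

The closest earlier work is Viale's [Vi]. He derived covering properties of inner models from stationary reflection. Under MM he obtained the conclusion of Theorem 1.2 for strong limit cardinals, and he obtained the conjecture for set-generic extensions under further hypotheses. He also observed that a counterexample gives rise to Jónsson-like substructures. Corollary 1.3 proves the conjecture for all set-generic extensions. In general, it reduces the conjecture to finding one infinite set of $W$ inside each sufficiently large set.

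This falls short of the full conjecture. We have not excluded alternative (b), and we know of no model in which it occurs. We also do not know whether PFA can replace MM, or whether strong compactness can replace supercompactness.

The reflection principles and hulls that we need are developed in §2. The theorems are proved in §3.

The idea is as follows. Reflection gives large elementary substructures $M$ of levels of $W$, all of whose small subsets are covered. If (a) fails, then $M$ omits an ordinal. Because $W$ has the true cardinals, this one omission forces $M$ to be bounded in a long sequence of regular cardinals. The bounds form a sparse set.

Several ingredients are borrowed. The Namba argument in §2.3 strengthens one of Cummings and Magidor [CM]. Lemma 3.3 is Silver's counting argument [Si]. Lemma 3.4 is modelled on Zapletal's proof [Z] of Kunen's theorem. The use of singular cardinals whose cofinality is moved comes from work on cardinal preserving embeddings [C], [GT].

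## §2 A Supply of Reflection

Throughout, $\mu$ and $W$ are as in Theorem 1.1. Cardinality, cofinality and stationarity are computed in $V$ unless stated otherwise.

If $\zeta\ge\mu$ is a cardinal, then $(\zeta^+)^W=\zeta^+$, and a member of $W$ of size $\zeta$ has size $\zeta$ in $W$. A member of $W$ of size less than $\mu$ has size less than $\mu$ in $W$.

### §2.1 Quoted results

Put $S_\theta=\{\alpha<\theta:\operatorname{cf}(\alpha)=\omega\}$. A set $T$ *reflects at* $\delta$ if $\operatorname{cf}(\delta)>\omega$ and $T\cap\delta$ is stationary in $\delta$. For functions on $\omega$, we write $<^*$ and $\le^*$ for the orderings modulo finite sets.

**Fact 2.1.1.**

- **(A)** *$\zeta^\omega\le\zeta^+$ for all cardinals $\zeta\ge\mu$. Under MM, $2^\omega\le\omega_2$.*
- **(B)** *$\zeta^\tau\le\zeta^+$ whenever $\tau\ge\mu$ and $\zeta\ge 2^\tau$.*
- **(C)** *If $\theta>\mu$ is regular, then any fewer than $\mu$ stationary subsets of $S_\theta$ reflect at a common $\delta<\theta$ with $\operatorname{cf}(\delta)<\mu$.*

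Under MM these are due to Foreman, Magidor and Shelah [FMS]. For supercompact $\mu$, parts (A) and (B) follow from Solovay's theorem [So] that SCH holds above $\mu$. Part (C) is then standard, and its proof is contained in that of Lemma 2.3.1.

**Fact 2.1.2** (Shelah; see [J, Chapter 24])**.** *If $\theta>2^\omega$ is regular, then every $<^*$-increasing sequence $\langle f_\beta:\beta<\theta\rangle$ of functions from $\omega$ to the ordinals has an exact upper bound $u$. That is, $f_\beta<^*u$ for all $\beta$, and every $h<^*u$ satisfies $h\le^*f_\beta$ for some $\beta$.*

### §2.2 Separated points

**Definition 2.2.1.** Let $\langle f_\beta:\beta<\delta\rangle$ be functions from $\omega$ to the ordinals.

- A set $B\subseteq\delta$ is *monotone* if $f_\beta(n)\le f_{\beta'}(n)$ for all $n$ and all $\beta<\beta'$ in $B$.
- The ordinal $\delta$ is *separated* if $\operatorname{cf}(\delta)>\omega$ and there is a set $X$ with $|X|<\operatorname{cf}(\delta)$ such that, for every $\beta<\delta$, some $\beta'<\delta$ satisfies
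$$X\cap[f_\beta(n),f_{\beta'}(n))\neq\emptyset\quad\text{for infinitely many }n.$$

**Lemma 2.2.2.** *If the sequence is $<^*$-increasing and $\delta$ is separated, then no unbounded subset of $\delta$ is monotone.*

**Proof.** Suppose that $B$ is unbounded and monotone. For each $n$, the sets $X\cap f_\beta(n)$ increase with $\beta\in B$. Since $|X|+\omega<\operatorname{cf}(\delta)$, there is $\beta_0\in B$ from which on they are constant for every $n$.

Take $\beta'$ for $\beta_0$ as in the definition, and take $\beta_1\in B$ above both. Then $X$ meets $[f_{\beta_0}(n),f_{\beta_1}(n))$ for infinitely many $n$, a contradiction. □ Lemma 2.2.2

The next lemma is a standard theorem of ZFC, which we shall apply inside $W$.

**Lemma 2.2.3.** *Let $\eta$ be an uncountable regular cardinal such that $\zeta^\omega<\eta$ for all $\zeta<\eta$. Then every sequence $\langle f_\xi:\xi<\eta\rangle$ of functions from $\omega$ to the ordinals has an unbounded monotone set.*

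**Proof.** Fix an ordinal $\Lambda$ above all the values, and put
$$R_\xi=\{f_\zeta(n):\zeta<\xi,\ n<\omega\}\cup\{\Lambda\}.$$
For $\xi$ of cofinality $\omega_1$, let $h_\xi(n)=\min(R_\xi\setminus f_\xi(n))$. The range of $h_\xi$ lies in $R_\zeta$ for some $\zeta<\xi$. By Fodor's lemma and the hypothesis on $\eta$, there is an unbounded set $B$ on which $h_\xi$ is a fixed function $h$, and $\{n:f_\xi(n)=h(n)\}$ is a fixed set $a$.

Let $\xi<\xi'$ be in $B$. If $n\in a$, then $f_\xi(n)=f_{\xi'}(n)$. If $n\notin a$, then $f_\xi(n)$ is an element of $R_{\xi'}$ below $h_{\xi'}(n)$, so $f_\xi(n)<f_{\xi'}(n)$. □ Lemma 2.2.3

### §2.3 Reflecting at a separated point

A point of reflection is useful to us only if its cofinality is small in $W$. We arrange this by making the point separated.

**Lemma 2.3.1.** *Let $\nu>\mu$ be a cardinal of cofinality $\omega$, and let $\theta=\nu^+$. Let $\langle f_\beta:\beta<\theta\rangle$ be a $<^*$-increasing sequence of functions from $\omega$ to $\nu$. Then any fewer than $\mu$ stationary subsets of $S_\theta$ reflect at a common separated $\delta<\theta$ with $\operatorname{cf}(\delta)<\mu$.*

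**Proof when $\mu$ is supercompact.** Let $j:V\to N$ witness that $\mu$ is $\theta$-supercompact, and put $\delta=\sup j[\theta]$. Then $\delta<j(\theta)$, and in $N$ we have $\operatorname{cf}(\delta)=\theta<j(\mu)$.

The map $j$ is continuous at points of cofinality $\omega$. So the preimage of a club in $\delta$ is unbounded and $\omega$-closed in $\theta$. Hence $j(T)$ reflects at $\delta$ for every stationary $T\subseteq S_\theta$. The image of our family of stationary sets is its pointwise image.

The set $X=j[\nu]$ belongs to $N$ and has size less than $\theta$. For every $\beta<\theta$ and all large $n$, it contains the left endpoint of the nonempty interval $[j(f_\beta)(n),j(f_{\beta+1})(n))$. Thus $\delta$ is separated for the image sequence. The lemma follows by elementarity.

**Proof under MM.** List the stationary sets, with repetitions, as $\langle T_i:i<\omega_1\rangle$. Let $u$ be an exact upper bound of the sequence. We may assume that each $u(n)$ is a limit ordinal at most $\nu$, so that $\operatorname{cf}(u(n))<\nu$.

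These cofinalities are unbounded in $\nu$. Otherwise, by Fact 2.1.1(A), fewer than $\theta$ functions would be cofinal below $u$, and a single $f_\beta$ would dominate them all.

Separation on an infinite set of coordinates suffices. So we discard coordinates and assume that the cardinals $\sigma_n=\operatorname{cf}(u(n))$ are strictly increasing and greater than $\omega_1$. Fix increasing cofinal maps $e_n:\sigma_n\to u(n)$. For each $\gamma<\nu$ of cofinality $\omega$, fix a cofinal $L_\gamma\subseteq\gamma$ of order type $\omega$.

Let $\mathbb P$ consist of the trees $p\subseteq\bigcup_n\prod_{k<n}S_{\sigma_k}$ that have a stem, such that every node $t$ extending the stem has a stationary set of immediate successors in $\sigma_{|t|}$. The order is inclusion. Write $p\restriction t$ for the set of nodes of $p$ comparable with $t$. Let $g$ be the generic branch.

**Claim 1.** *For every $\beta<\theta$, $\mathbb P$ forces that there is $\beta'<\theta$ such that $e_n[L_{g(n)}]$ meets $[f_\beta(n),f_{\beta'}(n))$ for all large $n$.*

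**Proof.** Let $p$ be a condition. Consider a node $t$ extending the stem, of length $n$, where $f_\beta(n)<u(n)$. For each large successor $\gamma$ of $t$, take the least $\xi\in L_\gamma$ with $e_n(\xi)\ge f_\beta(n)$. By Fodor's lemma, $\xi$ has a constant value $\xi_t$ on a stationary set of $\gamma$. Thin $p$ accordingly, level by level.

There are fewer than $\sigma_n$ nodes of length $n$. So
$$h(n)=\sup\{e_n(\xi_t)+1:|t|=n\}<u(n)$$
for all large $n$. The thinned tree forces that any $\beta'$ with $h\le^*f_{\beta'}$ works. □ Claim 1

**Claim 2.** *Let $q\in\mathbb P$, and let $\dot a$ name an ordinal. There is $q'\le q$ with the same stem such that every branch of $q'$ has a node $t$ for which $q'\restriction t$ decides $\dot a$.*

**Proof.** Call a node $t$ of $q$ extending the stem *good* if the claim holds for $q\restriction t$. A node with stationarily many good immediate successors is good.

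If the stem is not good, then the nodes with no good initial segment form a condition. Extend that condition to decide $\dot a$. The stem of the extension is good, which is a contradiction. □ Claim 2

**Claim 3.** *Let $A\subseteq\omega_1$ and $T\subseteq S_\theta$ be stationary. Then $\mathbb P$ forces that*
$$\{y\in[\theta]^\omega: y\cap\omega_1^V\in A\text{ and }\sup y\in T\}$$
*is stationary. In particular, $\mathbb P$ preserves $\omega_1$.*

**Proof.** Fix a condition $p$ with stem $s$, and a name $\dot F$ for a function from $\theta^{<\omega}$ to $\theta$. All submodels below are elementary in a sufficiently large $H_\chi$ equipped with a wellorder. Write $q[\dot a]$ for the least condition given by Claim 2.

Choose a submodel $N$ of size $\nu$ such that $\nu\subseteq N$, $\ \mathbb P,p,\dot F\in N$, and $\alpha=N\cap\theta\in T$. Fix a countable cofinal $b\subseteq\alpha$. For each $\iota<\omega_1$, enumerate as $\langle\dot a^\iota_m:m<\omega\rangle$ the canonical names for terms built from $\dot F$ and ordinals in $\iota\cup b$.

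For each $\iota$ we define a condition $p^\iota\le p$ with stem $s$. To each of its nodes $t\supseteq s$ we attach an integer $m_t$ and a condition $q_t$ with stem $t$. Begin with $m_s=0$ and $q_s=p[\dot a^\iota_0]$. The immediate successors $t'$ of $t$ in $p^\iota$ are its immediate successors in $q_t$.

- If $q_t$ decides $\dot a^\iota_{m_t}$, put $m_{t'}=m_t+1$ and $q_{t'}=(q_t\restriction t')[\dot a^\iota_{m_{t'}}]$.
- Otherwise put $m_{t'}=m_t$ and $q_{t'}=q_t\restriction t'$.

Then $p^\iota\restriction t\le q_t$. By Claim 2, the nodes with $m_t\le m$ form a wellfounded tree for each $m$. This remains true in the extension. So $p^\iota$ forces that every $\dot a^\iota_m$ is decided by some $q_t$ with $t\subseteq g$ and $m_t=m$.

Each $q_t$ is definable from $\mathbb P$, $p$, $t$ and finitely many of the names. It therefore belongs to $N$, and all the decided values are below $\alpha$.

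Call $t$ *$\iota$-safe* unless $q_t$ decides $\dot a^\iota_{m_t}$ to be an ordinal in $[\iota,\omega_1)$. Let $U^\iota_0$ be the set of $\iota$-safe nodes. Let $U^\iota_{\xi+1}$ consist of the nodes in $U^\iota_\xi$ with stationarily many immediate successors in $U^\iota_\xi$. Take intersections at limits, and let $U^\iota$ be the eventual value.

We show that $s\in U^\iota$ for some $\iota\in A$. Suppose not. If $t\in U^\iota_\xi\setminus U^\iota_{\xi+1}$, say that $t$ has *$\iota$-rank* $\xi$, and put
$$Z^\iota_t=\{\gamma:t^\frown\gamma\in U^\iota_\xi\}.$$
For all other $t$, put $Z^\iota_t=\emptyset$. The set $Z_t=\bigcup_{\iota<\omega_1}Z^\iota_t$ is nonstationary, since $\sigma_{|t|}>\omega_1$.

Take a countable submodel $N'$ containing $\mathbb P,p,\dot F,b$ and the map $t\mapsto Z_t$, such that $\iota=N'\cap\omega_1\in A$. Each $\dot a^\iota_m$ belongs to $N'$. So if $t\in N'$ is a node of $p^\iota$ extending $s$, then $q_t\in N'$. Two things follow: $t$ is $\iota$-safe, and $t$ has an immediate successor $t^\frown\gamma\in N'$ with $\gamma\notin Z_t$. Starting from $s$, we obtain an infinite sequence of nodes with decreasing $\iota$-ranks. This is impossible.

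Fix $\iota\in A$ with $s\in U^\iota$. The nodes of $p^\iota$ that stay in $U^\iota$ from $s$ onward determine a condition. It forces that the $\dot F$-closure $y$ of $\iota\cup b$ satisfies $y\cap\omega_1^V=\iota$ and $\sup y=\alpha$. □ Claim 3

Fix a regressive function $\varphi:\omega_1\to\omega_1$ all of whose fibers are stationary. In $V[g]$, put
$$\mathcal S=\{y\in[\theta]^\omega:y\cap\omega_1\in\omega_1\text{ and }\sup y\in T_{\varphi(y\cap\omega_1)}\}.$$
Let $\mathbb Q$ be the usual forcing that adds a continuous increasing $\omega_1$-chain $\langle y_\xi:\xi<\omega_1\rangle$ through $\mathcal S$, using countable closed initial segments [FJ].

If $A\in V$ is a stationary subset of $\omega_1$, then $\varphi$ is constant on a stationary subset of $A$. So by Claim 3, the set $\{y\in\mathcal S:y\cap\omega_1\in A\}$ is stationary. If $R$ is a countable elementary submodel with $R\cap\theta\in\mathcal S$, then any $R$-generic sequence of conditions has a lower bound, obtained by putting $R\cap\theta$ on top. Hence $\mathbb P*\dot{\mathbb Q}$ preserves stationary subsets of $\omega_1$, and the generic chain has union $\theta$.

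Put $\alpha_\xi=\sup y_\xi$ and $\iota_\xi=y_\xi\cap\omega_1$. The following statements are forced.

- **(i)** Both sequences are nondecreasing and continuous, and $\alpha_\xi\in T_{\varphi(\iota_\xi)}$.
- **(ii)** For every $\xi$ there are $\xi'>\xi$ and $n_\xi<\omega$ such that $\alpha_{\xi'}>\alpha_\xi$, $\ \iota_{\xi'}>\xi$, and $e_n[L_{g(n)}]$ meets $[f_{\alpha_\xi}(n),f_{\alpha_{\xi'}}(n))$ for all $n\ge n_\xi$.

Apply MM to the dense sets deciding each $g(n)$, $\alpha_\xi$, $\iota_\xi$, $\xi'$ and $n_\xi$, together with dense sets witnessing continuity. Only $\omega_1$ dense sets are needed for continuity, because every $\alpha_\xi$ and $\iota_\xi$ has countable cofinality in $V$. We obtain objects in $V$ satisfying (i) and (ii).

Let $\delta=\sup_\xi\alpha_\xi$. Then $\delta<\theta$ and $\operatorname{cf}(\delta)=\omega_1$. For club many $\xi$ we have $\iota_\xi=\xi$, so every $T_i$ reflects at $\delta$. By (ii), the countable set $X=\bigcup_ne_n[L_{g(n)}]$ shows that $\delta$ is separated. □ Lemma 2.3.1

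**Definition 2.3.2.** A regular cardinal $\theta>\mu$ is *$W$-reflecting* if any fewer than $\mu$ stationary subsets of $S_\theta$ reflect at a common $\delta<\theta$ with $\operatorname{cf}^W(\delta)<\mu$.

**Corollary 2.3.3.** *If $\nu>\mu$ is a cardinal and $\operatorname{cf}^W(\nu)=\omega$, then $\nu^+$ is $W$-reflecting.*

**Proof.** In $W$, choose a $<^*$-increasing sequence of length $\nu^+$ in a product of regular cardinals cofinal in $\nu$. Take $\delta$ from Lemma 2.3.1, and suppose that $\eta=\operatorname{cf}^W(\delta)\ge\mu$.

Then $\eta$ is a cardinal of cofinality less than $\mu$, so it is a limit cardinal above $\mu$. By Fact 2.1.1(A), $W$ satisfies $\zeta^\omega<\eta$ for all $\zeta<\eta$. Apply Lemma 2.2.3 in $W$ along a cofinal $\eta$-sequence in $\delta$. It gives an unbounded monotone subset of $\delta$, contrary to Lemma 2.2.2. □ Corollary 2.3.3

### §2.4 Hulls of stationary values

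Let $\nu\ge\mu$ be a cardinal, and let $\theta=\nu^+$. Put
$$\mathfrak A=((H_{\theta^{++}})^W,\in,\lhd),$$
where $\lhd$ is a wellorder belonging to $W$. If $h$ is a function with domain $\theta$, call $a$ a *stationary value* of $h$ if $\{\beta\in S_\theta:h(\beta)=a\}$ is stationary in $V$.

**Lemma 2.4.1.** *Some function $h_\theta:\theta\to\theta$ in $W$ has $\theta$ many stationary values.*

**Proof.** This is Ulam's argument. In $W$, choose surjections $s_\gamma:\nu\to\gamma$ for $0<\gamma<\theta$. For each $\beta<\theta$ there is $\xi<\nu$ such that $\{\gamma\in S_\theta:s_\gamma(\xi)=\beta\}$ is stationary. A single $\xi$ serves for $\theta$ many $\beta$. For that $\xi$, put $h_\theta(\gamma)=s_\gamma(\xi)$ and $h_\theta(0)=0$. □ Lemma 2.4.1

**Definition 2.4.2.** Let $p$ be a finite subset of $\mathfrak A$. Then $M(\theta,p)$ is the least $M\prec\mathfrak A$ such that:

- $p\cup\{\theta,h_\theta\}\subseteq M$;
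- $M$ contains the supremum of each countable set of its ordinals;
- $M$ contains every stationary value of each of its functions with domain $\theta$.

This hull is formed in $V$ and need not belong to $W$.

**Lemma 2.4.3.** *Let $M=M(\theta,p)$. If $\zeta\in M$ is a cardinal with $\mu\le\zeta\le\nu$, then $|M\cap\zeta^+|\le|M\cap\zeta|^+$. Moreover, $|M\cap\nu|=\nu$.*

**Proof.** For each $\gamma\in M\cap[\zeta,\zeta^+)$, the hull contains a bijection between $\zeta$ and $\gamma$. So every proper initial segment of $M\cap\zeta^+$ has size at most $|M\cap\zeta|$. This proves the inequality. By Lemma 2.4.1 we have $|M\cap\theta|=\theta$, and the second assertion follows. □ Lemma 2.4.3

**Lemma 2.4.4.** *If $\theta$ is $W$-reflecting, then every subset of $M(\theta,p)$ of size less than $\mu$ is contained in a member of $W$ of size less than $\mu$.*

**Proof.** Call $Y\prec\mathfrak A$ *suitable* if it includes $p\cup\{\theta,h_\theta\}$ and is closed under suprema of countable sets of ordinals. Call $a$ *supported* if there is a countable family $\mathcal T_a$ of stationary subsets of $S_\theta$ such that $a$ belongs to every suitable $Y$ that meets all members of $\mathcal T_a$.

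The initial parameters are supported. The supported elements are closed under Skolem functions and countable suprema, by taking unions of the families. If $h$ is supported and $a$ is a stationary value of $h$, then $a$ is supported by
$$\mathcal T_h\cup\{S_\theta\cap h^{-1}\{a\}\}.$$
So every element of $M(\theta,p)$ is supported.

Let $x\subseteq M(\theta,p)$ have size less than $\mu$. The members of $\bigcup_{a\in x}\mathcal T_a$ reflect at a common $\delta$ with $\operatorname{cf}^W(\delta)<\mu$. Choose in $W$ a club $c\subseteq\delta$ of size less than $\mu$. It meets each of these sets.

Working in $W$, start from $c\cup p\cup\{\theta,h_\theta\}$. Alternately take Skolem hulls and add all limit points of the ordinals obtained so far, for $\omega_1^V$ steps. The union $Y$ belongs to $W$ and has size less than $\mu$. Every countable subset of $Y$ in $V$ is contained in one stage, so $Y$ is suitable. Hence $x\subseteq Y$. □ Lemma 2.4.4

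## §3 Proof of the Covering Property

We begin with cofinalities, since that result makes the hulls of §2.4 available at every successor cardinal above $\mu$.

**Proof of Theorem 1.2.** Suppose that $\eta\ge\mu$ is regular in $W$ and $\operatorname{cf}(\eta)<\mu$. Then $\eta$ is a limit cardinal above $\mu$. Put
$$\nu=\eta^{+\omega},\qquad\theta=\nu^+,\qquad M=M(\theta,\{\eta\}).$$
By Corollary 2.3.3, $\theta$ is $W$-reflecting.

Suppose that $|M\cap\eta|<\eta$. Since $\eta$ is a limit cardinal, Lemma 2.4.3 gives $|M\cap\eta^{+n}|<\eta$ for every $n$. Then $|M\cap\nu|\le\eta$, contrary to the same lemma.

So $M\cap\eta$ is cofinal in $\eta$, and it has a cofinal subset of size less than $\mu$. By Lemma 2.4.4, this subset is contained in a member of $W$ of size less than $\mu$. That contradicts the regularity of $\eta$ in $W$. □ Theorem 1.2

**Corollary 3.1.** *Every regular $\theta>\mu$ is $W$-reflecting.*

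**Proof.** By Theorem 1.2, $\operatorname{cf}(\delta)<\mu$ implies $\operatorname{cf}^W(\delta)<\mu$. Now use Fact 2.1.1(C). □ Corollary 3.1

We turn to Theorem 1.1. If (a) holds, then no infinite set is $\mu$-sparse, so (b) fails.

Assume that (a) fails. Fix a cardinal $\kappa\ge\mu$ and a set $x\subseteq\kappa$ of size less than $\mu$ that is not contained in any member of $W$ of size less than $\mu$. Let $\tau>\kappa$ be an arbitrary regular cardinal. We shall produce a $\tau$-sparse set of size $\tau$. This is enough for (b), since subsets of sparse sets are sparse.

Define a continuous sequence of cardinals by
$$\nu_0=2^\tau,\qquad \nu_{i+1}=\nu_i^{+\kappa^+}\quad(i<\tau),$$
and let $\nu=\sup_{i<\tau}\nu_i$. The sequence belongs to $W$, because $W$ is cardinal correct. Put
$$\theta=\nu^+,\qquad M=M(\theta,\{\kappa,\tau,\langle\nu_i:i<\tau\rangle\}).$$

Since $|M\cap\nu|=\nu$, the set $M\cap\tau$ is unbounded in $\tau$. It is also closed under countable suprema.

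By Corollary 3.1 and Lemma 2.4.4, we have $x\not\subseteq M$. Let $\delta$ be the least ordinal not in $M$, and let $\rho=\min(M\setminus\delta)$. Then $\delta<\rho\le\kappa$, the ordinal $\rho$ is a limit, and $M\cap\rho=\delta$. For $l<\tau$, put
$$\sigma_l=\nu_l^{+(\rho+1)}.$$
These are regular cardinals with $\nu_l<\sigma_l<\nu_{l+1}$, and their sequence belongs to $M$.

The next two lemmas pull in opposite directions. The hull is bounded in $\sigma_l$ for every $l\in M$, yet it is unbounded in $\nu_i^+$ for almost every $i$ of cofinality $\omega$.

**Lemma 3.2.** *If $l\in M\cap\tau$, then $\chi_l=\sup(M\cap\sigma_l)$ is less than $\sigma_l$.*

**Proof.** Let $\gamma\in M\cap\nu_l^{+\rho}$. The least $\alpha$ with $\gamma<\nu_l^{+\alpha}$ belongs to $M\cap\rho=\delta$. Hence $M\cap\nu_l^{+\rho}\subseteq\nu_l^{+\delta}$. By Lemma 2.4.3,
$$|M\cap\sigma_l|\le\nu_l^{+(\delta+1)}<\sigma_l.$$
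Since $\sigma_l$ is regular, $M$ is bounded in it. □ Lemma 3.2

**Lemma 3.3.** *There is a club $C\subseteq\tau$ such that every $i\in C$ of cofinality $\omega$ belongs to $M$ and satisfies $|M\cap\nu_i^+|=\nu_i^+$.*

**Proof.** All limit points of $M\cap\tau$ of cofinality $\omega$ belong to $M$. So it suffices to show that
$$Z=\{i\in M\cap S_\tau:|M\cap\nu_i^+|\le\nu_i\}$$
is nonstationary. Suppose that it is stationary.

In $W$, the cardinal $\nu$ has cofinality $\tau$. By König's theorem, $W$ has a sequence of $\theta$ distinct subsets $a_\beta$ of $\nu$, each of size at most $\tau$. By Fact 2.1.1(B), $W$ has at most $\nu_i^+$ subsets of $\nu_i$ of size at most $\tau$. Coding $a_\beta\cap\nu_i$ by an ordinal, we obtain in $W$ a sequence
$$\langle f_\beta:\beta<\theta\rangle,\qquad f_\beta\in\prod_{i<\tau}\nu_i^+,$$
any two members of which differ at all large $i$. By elementarity, choose such a sequence in $M$.

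For $i\in M\cap\tau$, the function $\beta\mapsto f_\beta(i)$ belongs to $M$ and has fewer than $\theta$ values. So $f_\beta(i)$ is a stationary value of this function for all but nonstationarily many $\beta\in S_\theta$. Consequently there is a set $B\subseteq\theta$ of size $\theta$ such that
$$f_\beta(i)\in M\quad\text{for all }\beta\in B\text{ and all }i\in M\cap\tau.$$

For $i\in Z$, choose an injection $k_i:M\cap\nu_i^+\to\nu_i$. Let $\beta\in B$. By Fodor's lemma, there are a stationary $Z_\beta\subseteq Z$ and an $l<\tau$ such that $k_i(f_\beta(i))<\nu_l$ for all $i\in Z_\beta$.

The function $\langle k_i(f_\beta(i)):i\in Z_\beta\rangle$ determines $\beta$, because $Z_\beta$ is unbounded. But the number of such functions is at most
$$2^\tau\cdot\sum_{l<\tau}\nu_l^\tau=\nu.$$
This contradicts $|B|=\theta$. □ Lemma 3.3

**Lemma 3.4.** *Let $i\in C$ have cofinality $\omega$, and let $y\in W$ be a set of ordinals of size at most $\tau$. Then $\chi_l\notin y$ for all sufficiently large $l\in M\cap i$.*

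**Proof.** By Fact 2.1.1(B), the product $\prod_{l<i}\sigma_l$, as computed in $W$, has size at most $\nu_i^+$. Since $i\in M$, the hull contains an enumeration $\langle g_\alpha:\alpha<\nu_i^+\rangle$ of this product.

The function $l\mapsto\sup(y\cap\sigma_l)$ belongs to the product, so it is $g_\alpha$ for some $\alpha$. By Lemma 3.3, there is $\gamma\in M$ with $\alpha<\gamma<\nu_i^+$. Choose a surjection $e:\nu_i\to\gamma$ in $M$, and define
$$g^*(l)=\sup\{g_{e(\xi)}(l)+1:\xi<\nu_l\}\qquad(l<i).$$
Then $g^*\in M$. Also $g^*(l)<\sigma_l$, because $\sigma_l$ is regular and greater than $\nu_l$.

Write $\alpha=e(\xi)$. For all sufficiently large $l<i$ we have $\xi<\nu_l$. If such an $l$ belongs to $M$, then $g^*(l)\in M\cap\sigma_l$, and so
$$\sup(y\cap\sigma_l)=g_\alpha(l)<g^*(l)<\chi_l<\sigma_l.$$
Thus $\chi_l\notin y$. □ Lemma 3.4

Now put
$$A=\{\chi_l:l\in C\cap S_\tau\}.$$
Since $\nu_l<\chi_l<\nu_{l+1}$, the set $A$ has size $\tau$.

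Suppose that $y\in W$ has size at most $\tau$ and that $A\cap y$ is infinite. We may take $y$ to be a set of ordinals. Choose $l_0<l_1<\cdots$ in $C\cap S_\tau$ with $\chi_{l_n}\in y$ for all $n$. Then $i=\sup_nl_n$ belongs to $C$ and has cofinality $\omega$, and every $l_n$ belongs to $M$. This contradicts Lemma 3.4. So $A$ is $\tau$-sparse over $W$. □ Theorem 1.1

**Proof of Corollary 1.3.** Clearly (1) implies (2), and (2) implies both (3) and (4). Each of (3) and (4) contradicts alternative (b) of Theorem 1.1, and so gives (a).

Assume (a). By the theorem of Caicedo and Veličković quoted in §1, $\mathcal P(\omega_1)\subseteq W$. A set of ordinals of size $\omega_1$ is contained in some $y\in W$ that has size $\omega_1$ in $W$. Transferring it along a bijection in $W$ between $y$ and $\omega_1$, we see that it belongs to $W$. Coding sequences by sets of ordinals gives (1).

If $V$ is generic over $W$ for a poset $\mathbb P$, then (3) holds with $\lambda=|\mathbb P|+\omega$.

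Finally, suppose that $W$ has the $\lambda$-approximation property, where $\lambda$ is infinite. That is, a set of ordinals belongs to $W$ whenever its intersection with each member of $W$ of size less than $\lambda$ does. A $\lambda$-sparse set of size $\lambda$ would then belong to $W$, and it would have finite intersection with itself. So (b) fails, and (1) holds. □ Corollary 1.3
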